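\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{T}{Theorem}[section]
\newtheorem{Prop}[T]{Proposition}
\newtheorem{Lem}[T]{Lemma}
\newtheorem{Cor}[T]{Corollary}
\newcommand{\calo}{\mathcal O}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\title{Flat cylinders and the degeneration of the Quillen metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Eriksson determined the singularity of the Quillen metric for a degenerating family of Riemann surfaces with arbitrary central fiber, by means of Deligne's Riemann--Roch isometry and T.~Saito's discriminant formula. We give a direct proof which uses neither of these, nor the Bismut--Lebeau immersion formula, nor the nodal case. The curvature formula reduces the theorem to a leading order estimate, which we obtain by making the necks of the fibers flat cylinders. Up to a harmonic function, the continuous part of the metric is the fiber integral of one smooth form, and this also gives its asymptotic expansion.
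\end{abstract}

\tableofcontents

\section{Introduction}
Let $f:X\to D$ be a family of compact Riemann surfaces over the disc which degenerates at $0$, and let $E$ be a hermitian vector bundle on $X$. The determinant of the cohomology $\lambda(E)$ is a line bundle on all of $D$, but its Quillen metric is defined only for $t\neq0$. Bismut and Bost \cite{BB} described this metric near $0$ when the central fiber is nodal. Eriksson \cite{Er} treated every projective local complete intersection $f$ with $X$ normal. His theorem says that a frame $\sigma$ of $\lambda(E)$ satisfies
$$\log|\sigma|_Q=\rk E\,\frac{\Delta_f}{12}\log\frac1{|t|}+\varphi,$$
where $\Delta_f$ is an explicit integer and $\varphi$ is continuous at $0$ (Theorem \ref{main}). If $X$ is smooth and $X_0$ has isolated singularities, he also expands $\varphi$ in terms of the local monodromy (Theorem \ref{expansion}).

The known proofs depend on substantial theories. The one in \cite{Er} combines Deligne's isometry \cite{De} with Saito's formula \cite{Sa} for the order of Deligne's isomorphism at $0$, as extended in \cite{Er2}, and with Moriwaki's continuity theorem \cite{Mo}. Saito's formula rests in turn on stable reduction and on Mumford's relation on the moduli space of stable curves. A second method, due to Bismut \cite{Bi} and Yoshikawa \cite{Yo} (see also \cite{BFL}), applies in all dimensions to a smooth compact total space and rests on the immersion formula of Bismut and Lebeau \cite{BL}.

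The purpose of this article is to remove these ingredients. About Quillen metrics we assume only the curvature and anomaly formulas for \emph{smooth} families, which Deligne's isometry already contains. By the curvature formula, $\log|\sigma|_Q$ is a continuous function plus a harmonic function on the punctured disc. It is therefore enough to compute it up to $o(\log|t|)$. We do so on a normal crossings model, with a metric for which the necks of the fibers are flat cylinders. To this precision the analytic torsion is proportional to the length of the necks, and the $L^2$-metric is read off from orders of vanishing. A crossing $x^ay^b=t$ contributes a multiple of $\gcd(a,b)^2/ab$ to each of them. The two contributions cancel, and what remains is an Euler characteristic.

Several of the ideas have precedents. Using the curvature formula to improve a rough estimate, and studying long cylinders, both go back to \cite{BB}. Much finer results than our Lemma \ref{torsion} on stretching a neck are in \cite[\S13]{BB} and \cite{MM}. The filtration by rounded divisors in Lemma \ref{L2} is familiar from cyclic covers \cite{EV} and from the jumps of Jacobians \cite{EHN1}. The sum of the numbers $\gcd(a,b)^2/ab$ occurs in the formula of \cite{EHN2} for the base change conductor, which is deduced there from the theorems of Deligne and Saito. The passage from $X$ to a resolution in Corollary \ref{singular} follows \cite{Er2}.

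Section 2 lists the results we quote and states the theorems. Section 3 computes the singular term, and Section 4 treats the continuous part. Section 5 checks the sign on an example.

\section{Conventions and Recollections}
Let $D$ be a disc around $0$ with coordinate $t$, which we shrink whenever convenient. Put $D^*=D\setminus\{0\}$, $L=\log(1/|t|)$ and $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The letters $c,C$ denote positive constants independent of $t$.

Let $X$ be a connected normal complex surface and $f:X\to D$ a projective local complete intersection which is a submersion over $D^*$. Write $\omega$ for its relative canonical bundle. For a holomorphic vector bundle $E$ of rank $r$, let $\lambda(E)=\det Rf_*E$ be the determinant of \cite{KM}, with fibers $\det H^0(X_t,E)\otimes\det H^1(X_t,E)^{-1}$. Hermitian metrics on $E$ and $\omega$ define over $D^*$ the Quillen metric
$$|\cdot|_Q^2=|\cdot|_{L^2}^2\exp\zeta'(0).$$
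Here $\zeta$ is the zeta function of the positive eigenvalues of $\square=\bar\partial^*\bar\partial$ on sections of $E|_{X_t}$. We normalize the norm of $(0,1)$-forms so that $\square$ has the symbol of the Riemannian Laplacian. Other normalizations multiply $|\cdot|_Q$ by a constant.

We use the following formulas of Bismut, Gillet and Soul\'e \cite[Theorems 0.1--0.3]{BGS}, and only over $D^*$.
\begin{enumerate}
\item[(Q1)] For a holomorphic frame $\sigma$ of $\lambda(E)$, in terms of Chern forms,
$$-dd^c\log|\sigma|_Q^2=\int_{X/D}\Big(\mathrm{ch}_2(E)-\frac12c_1(E)c_1(\omega)+\frac r{12}c_1(\omega)^2\Big).$$
\item[(Q2)] For an exact sequence $0\to E'\to E\to E''\to0$ with arbitrary metrics, the logarithm of the squared norm of $\lambda(E)\simeq\lambda(E')\otimes\lambda(E'')$ is, up to sign, $\int_{X_t}\mathrm{Td}(\omega^{-1})\,\widetilde{\mathrm{ch}}$. The Bott--Chern form $\widetilde{\mathrm{ch}}$ is smooth wherever the sequence and its metrics are.
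\item[(Q3)] If $\omega'$ denotes $\omega$ with its squared norm multiplied by $e^{-\phi}$, then
$$\log\frac{|\sigma|_{Q'}^2}{|\sigma|_Q^2}=-\int_{X_t}\phi\,\Big(\frac r{12}\big(c_1(\omega)+c_1(\omega')\big)-\frac12c_1(E)\Big).$$
\end{enumerate}

We also need two standard properties of heat kernels. Consider operators $\square$ on complete surfaces of uniformly bounded geometry: the injectivity radii are bounded below, and the curvatures of the surfaces and bundles are bounded together with each covariant derivative. Let $p_s(x)$ be the trace of the kernel of $e^{-s\square}$ at $(x,x)$. Uniformly for $0<s\le1$:
\begin{enumerate}
\item[(H1)] $p_s(x)=r/(4\pi s)+\beta(x)+O(s)$, with $\beta$ bounded.
\item[(H2)] If the data of two such operators agree on the ball of radius $u\geq1$ around $x$, their functions $p_s(x)$ differ by $O(e^{-cu^2/s})$.
\end{enumerate}
The first is the local heat expansion \cite[Chapter 2]{BGV}. The second is the usual consequence of finite propagation speed \cite[\S1]{CGT}; compare \cite[Theorem 2.26]{LS}.

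As in \cite{Er}, a $C^\infty$ metric on a bundle on $X$ means a $C^\infty$ metric on its pullback to some desingularization $\pi:Y\to X$. Write $\omega_{Y/D}=\pi^*\omega+\Gamma$ with $\Gamma$ exceptional, and let $p_g$ be the length of $R^1\pi_*\calo_Y$. The Milnor number of $X$ is defined by Laufer's expression
$$\mu_X=12p_g+\Gamma^2+\sum_{x\in X}\big(b_2(\pi^{-1}x)-b_1(\pi^{-1}x)\big).$$
It does not depend on $Y$, since blowing up a point lowers $\Gamma^2$ by one and raises the sum by one. The fibers of $\pi$ are connected, so the sum equals $\chi(Y_0)-\chi(X_0)$, where $\chi$ of a space is its topological Euler characteristic. Hence
\begin{equation}\label{Delta}
\Delta_f:=\mu_X+\chi(X_0)-\chi(X_t)=12p_g+\Gamma^2+\chi(Y_0)-\chi(Y_t)\qquad(t\ne0).
\end{equation}
We can now state the main theorem of \cite{Er} and its refinement.

\begin{T}\label{main}
Give $E$ and $\omega$ hermitian $C^\infty$ metrics, and let $\sigma$ be a holomorphic frame of $\lambda(E)$ near $0$. Then
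$$\log|\sigma|_Q=\rk E\,\frac{\Delta_f}{12}\log\frac1{|t|}+\varphi,$$
where $\varphi$ extends continuously to $0$.
\end{T}

\begin{T}\label{expansion}
If in addition $X$ is smooth and $X_0$ has isolated singularities, then $\Delta_f=\chi(X_0)-\chi(X_t)$ and there is an asymptotic expansion
$$\varphi\sim\varphi_0+\sum T^{\nu,h}_{m,m'}\,t^m\bar t^{m'}|t|^\nu(\log|t|)^h.$$
Here $\varphi_0$ is smooth, $m,m'\in\mathbb N$, $h\in\{0,1\}$, and $\nu\in[0,2)\cap\mathbb Q$ is such that $e^{\pi i\nu}$ is an eigenvalue of the monodromy on the cohomology of a local Milnor fiber.
\end{T}

These statements differ from those printed in \cite{Er} in two details. There the singular term has $\log|t|$, which is the correct sign for the dual of $\lambda(E)$; see Section 5. Also the exponent $\nu=0$ is omitted there; we explain at the end of Section 4 why it is needed.

\section{The singular term and flat cylinders}
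Choose $\pi:Y\to X$ so that the given metrics are smooth on $Y$ and the central fiber $Y_0=\sum m_iC_i$ of $g=f\circ\pi$ has simple normal crossings. Write $K=\omega_{Y/D}$ and $R=\sum C_i$, and let $n$ be the number of nodes of $R$. Recall that $Y_0\cdot C_i=0$ for all $i$.

After shrinking $D$, small discs transverse to the $C_i$ form a relatively ample divisor, as in \cite[Proposition 3.4]{BB}. So $Y$ embeds in the product of $D$ and a projective space. We fix a metric on $\calo(1)$ whose curvature is a K\"ahler form $\kappa$ on $Y$.

\begin{Lem}\label{fiber}
Let $\eta$ be a smooth $(1,1)$-form on $Y$. Let $w$ be a bounded continuous function on $Y\setminus Y_0$ which tends to a constant $w_i$ at every point of $C_i$ other than the nodes. Then $\int_{Y_t}w\eta\to\sum m_iw_i\int_{C_i}\eta$ as $t\to0$.
\end{Lem}
\begin{proof}
Away from the nodes we have locally $g=x^{m_i}$, and $Y_t$ consists of $m_i$ sheets converging smoothly to $C_i$. At a node $g=x^ay^b$, and the part of $Y_t$ in $|x|,|y|<\epsilon$ has Euclidean area at most $\pi(a+b)\epsilon^2$, as one sees by projecting to the axes.
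\end{proof}

Let $F$ be a vector bundle of rank $r$ on $Y$, and $V=\sum v_iC_i$ a divisor. The line bundle $K-V$ agrees with $\omega$ over $D^*$, so smooth metrics on $F$ and $K-V$ define a Quillen metric on $\lambda(F)=\det Rg_*F$. For a frame $\sigma$ at $0$, put
$$\slope(F,K-V)=\lim_{t\to0}\frac{\log|\sigma|_Q}{L}$$
if the limit exists.

\begin{Lem}\label{change}
The existence and the value of the slope do not depend on the metrics. The slope is additive in short exact sequences, existing for all three terms if it does for two. Moreover, if either slope below exists, so does the other, and
\begin{equation}\label{anomaly}
\slope(F,K-V)=\slope(F,K)+\frac r{12}V\cdot(2K-V)-\frac12c_1(F)\cdot V.
\end{equation}
\end{Lem}
\begin{proof}
The integral in (Q2) is bounded by Lemma \ref{fiber}. This gives additivity and, taking $E''=0$, independence of the metric on $F$.

A smooth metric on $K-V$ is $e^{-\phi}$ times one on $K$, where $\phi$ is locally $\sum v_i\log|x_i|^2$ plus a smooth function, $x_i$ being an equation of $C_i$. Likewise $\log|g|^2$ is $\sum m_i\log|x_i|^2$ plus a smooth function. So Lemma \ref{fiber} applies to $w=\phi/\log|g|^2$ with $w_i=v_i/m_i$, and gives $\int_{Y_t}\phi\eta=-2L\int_V\eta+o(L)$. Now (Q3) gives \eqref{anomaly}. The case $V=0$ is independence of the metric on $K$.
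\end{proof}

The main step of the article is the following.

\begin{Prop}\label{key}
For every vector bundle $F$ of rank $r$ on $Y$,
$$\slope(F,K)=\frac r{12}\big(\chi(Y_0)-\chi(Y_t)\big).$$
\end{Prop}

To prove it we use Lemma \ref{change} to choose a convenient bundle and convenient metrics. From now on put
$$V=Y_0-R,\qquad W=K-V,\qquad Z_\alpha=\sum\lceil\alpha m_i\rceil C_i\quad(0\le\alpha\le1).$$

\emph{The bundle.} Two general linear forms have no common zero on $Y_0$. Their $q$-th powers give an exact sequence $0\to F\to F(q)^{\oplus2}\to F(2q)\to0$ near $Y_0$. By additivity it suffices to treat $F(q)$ for all large $q$. There are only finitely many divisors $Z_\alpha$, so we may assume:
\begin{enumerate}
\item[(P1)] $R^1g_*F(-Z_\alpha)=0$ for all $\alpha\in[0,1]$;
\item[(P2)] $F\otimes W^{-1}$ admits a smooth metric with curvature at least $\kappa\otimes\mathrm{id}$ along the fibers.
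\end{enumerate}
In particular $g_*F$ is free of some rank $N$, its fibers are $H^0(Y_t,F)$, and $\lambda(F)=\det g_*F$.

\emph{The metrics.} Around the nodes choose disjoint closed coordinate bidiscs $|x|,|y|\le1$, near which $g=c_0x^ay^b$ with $c_0$ constant. Put $\delta=\gcd(a,b)$. The fiber $Y_t$ meets such a bidisc in $\delta$ annuli, which we call necks. Each is parametrized by
$$x=z^{b/\delta},\qquad y=(t/c_0)^{1/b}z^{-a/\delta},\qquad |t/c_0|^{\delta/ab}\le|z|\le1,$$
for a choice of the $b$-th root.

The bundle $W$ is that of relative logarithmic differentials. It is generated by $dx/x$ on the bidisc, and by $dy$ in coordinates where $g=x^{m_i}$. Give $W$ a smooth metric for which $dx/x$ has constant norm near each bidisc, the constant being such that the necks have the metric $|dz/z|^2$. They are then flat cylinders of circumference $2\pi$ and length $(\delta/ab)L+O(1)$. Their total length is
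$$\Lambda=SL+O(1),\qquad\text{where }S=\sum_{\text{nodes}}\frac{\gcd(a,b)^2}{ab}.$$
Give $F$ a smooth metric which is constant in a holomorphic frame near each bidisc.

Let $P_t$ be the closure of the complement of the necks in $Y_t$. Substitute $t=\tau^m$, with $m$ a common multiple of the $m_i$. The local sheets of $P_t$ become $x=\varepsilon\tau^{m/m_i}$ with $\varepsilon^{m_i}=1$, and their metric is $|dy|^2$ times a smooth positive function of $(x,y)$. Keeping these sheets separate at $\tau=0$, we see that the $P_t$, with their metrics and bundles, belong to a smooth family of compact bordered surfaces over a full $\tau$-disc. In particular the $Y_t$ have uniformly bounded geometry and area $O(L)$.

We now estimate the two factors of the Quillen metric for these choices.

\begin{Lem}\label{gap}
The positive eigenvalues of $\square$ on $Y_t$ are at least $c/L^2$.
\end{Lem}
\begin{proof}
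We use a weight in the manner of H\"ormander. By min-max, changing the metric of $F|_{Y_t}$ by a bounded factor changes each eigenvalue by a bounded factor. So we may use the metric given by (P2), multiplied by $e^{-\psi}$ with $\psi$ uniformly bounded.

Fix a smooth cutoff $\vartheta$ equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Put $\psi=0$ on $P_t$. On a neck with length coordinate $u\in[0,\ell]$ put
$$\psi=\vartheta(u)\,\vartheta(\ell-u)\,u(u-\ell)/\ell^2.$$
Then $\psi''=2/\ell^2$ on $[1,\ell-1]$, and $\psi''=O(1/\ell)$ on the two remaining collars. On these collars and on $P_t$, the form $\kappa$ is at least $c$ times the area form. Hence for small $t$ the curvature of $F\otimes W^{-1}$ is everywhere at least $c/L^2$ times the area form. The Bochner--Kodaira inequality \cite[Chapter VII]{Dem} gives $\bar\partial\bar\partial^*\geq c/L^2$ on $F$-valued $(0,1)$-forms, and this operator has the same positive eigenvalues as $\square$.
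\end{proof}

\begin{Lem}\label{torsion}
We have $\zeta'(0)=rSL/6+O(\log L)$.
\end{Lem}
\begin{proof}
By Poisson summation, the heat trace per unit length of the infinite cylinder of circumference $2\pi$ is
$$k(s)=\frac1{\sqrt{4\pi s}}\sum_{j\in\mathbb Z}e^{-j^2s}=\frac1{2s}\sum_{j\in\mathbb Z}e^{-\pi^2j^2/s}.$$
Therefore
\begin{equation}\label{sixth}
\int_0^\infty\Big(k(s)-\frac1{2s}\Big)\frac{ds}s=\sum_{j\geq1}\frac1{\pi^2j^2}=\frac16.
\end{equation}
Write $\theta(s)=\operatorname{Tr}e^{-s\square}=r\Lambda k(s)+\rho(s)$. We bound $\rho$ uniformly in $t$.

For $s\le1$, compare with the infinite cylinder by (H2) at the points of the necks at distance $u\geq1$ from $P_t$. The errors integrate to $O(e^{-c/s})$. The rest of $Y_t$ has bounded area, and there we use (H1). Since $k(s)=1/(2s)+O(s)$, we get $\rho(s)=A_t/s+B_t+O(s)$ with $A_t$ and $B_t$ bounded.

For $s\geq1$ we claim that $\rho(s)=O(1)$. Write $\square=\nabla^*\nabla+\Theta$, where the curvature term $\Theta$ is bounded and vanishes on the necks. Cut $Y_t$ along $\partial P_t$. By min-max the $j$-th eigenvalue of $\square$ satisfies
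$$\max(\lambda_j^{\rm Neu},0)\le\lambda_j\le\lambda_j^{\rm Dir},$$
where the outer terms refer to the Neumann and Dirichlet problems for $\nabla^*\nabla+\Theta$ on the cut surface. In the resulting bounds for $\theta(s)$, the piece $P_t$ contributes between $0$ and its Neumann heat trace at time $1$. This is bounded, since $P_t$ varies in a compact family. A neck of length $\ell$ contributes
$$r\sum_{j\in\mathbb Z}e^{-j^2s}\sum_{l}e^{-\pi^2l^2s/\ell^2},$$
with $l\geq0$ for Neumann and $l\geq1$ for Dirichlet conditions. Either sum over $l$ is within $1$ of the corresponding integral $\ell/\sqrt{4\pi s}$. So the neck contributes $r\ell k(s)+O(1)$, and the claim follows.

Put $A=r\Lambda/2+A_t$ and let $\gamma$ be Euler's constant. The Mellin transform gives
$$\zeta'(0)=\int_0^1\Big(\theta-\frac As-B_t\Big)\frac{ds}s-A+\gamma(B_t-N)+\int_1^\infty(\theta-N)\frac{ds}s.$$
By \eqref{sixth} and the estimate for $s\le1$, this equals
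$$\frac{r\Lambda}6+O(1)+\int_1^\infty(\theta-N-r\Lambda k)\frac{ds}s.$$
By the claim, the integral over $[1,L^2]$ is $O(\log L)$. For $s\geq L^2$ we have $\Lambda k(s)=O(L/\sqrt s)$. In particular $\theta(L^2)=O(1)$, so Lemma \ref{gap} gives $0\le\theta(s)-N\le Ce^{-cs/L^2}$. The integral over $[L^2,\infty)$ is therefore $O(1)$.
\end{proof}

\begin{Lem}\label{L2}
For a frame $\sigma$ of $\lambda(F)$ we have $\log|\sigma|_{L^2}=-JL+O(\log L)$, where
$$J=\int_0^1\big(\chi(F|_{Y_0})-\chi(F|_{Z_\alpha})\big)\,d\alpha$$
and $\chi$ of a sheaf is its holomorphic Euler characteristic.
\end{Lem}
\begin{proof}
Let $M_\alpha$ be the stalk of $g_*F(-Z_\alpha)$ at $0$. These modules decrease from $M_0$ to $M_1=tM_0$. Choose a basis $\xi_1,\dots,\xi_N$ of $M_0$ and numbers $\alpha_j\in[0,1)$ such that, for each $\alpha$, the $\xi_j$ with $\alpha_j\geq\alpha$ lie in $M_\alpha$ and give a basis of $M_\alpha/M_1$. By (P1), $\dim M_0/M_\alpha=\chi(F|_{Z_\alpha})$. Hence
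$$\sum\alpha_j=\int_0^1\dim(M_\alpha/M_1)\,d\alpha=J.$$
For each $t$ fix a value of $\log t$, and let $G(t)$ be the Gram matrix of the sections $t^{-\alpha_j}\xi_j$ on $Y_t$. It suffices to show that $c\le G(t)\le CL$. The upper bound holds because these sections are pointwise bounded and the area is $O(L)$.

For the lower bound, take on each $C_i$ a small chart outside the bidiscs with $g=x^{m_i}$. We integrate only over the sheets $x=\varepsilon t^{1/m_i}$, $\varepsilon^{m_i}=1$, in these charts. On such a sheet $t^{-\alpha_j}\xi_j$ converges uniformly to
$$\varepsilon^{m_i\alpha_j}\,(x^{-m_i\alpha_j}\xi_j)|_{x=0}$$
if $m_i\alpha_j$ is an integer, and to $0$ otherwise. It remains to see that these $N$ limits are linearly independent on the disjoint union of all the sheets.

The characters $\varepsilon\mapsto\varepsilon^l$ with $0\le l<m_i$ are independent. So a linear relation, with coefficients $c_j$, splits into one relation for each value $\alpha$ of the $\alpha_j$. That relation says that $\sum_{\alpha_j=\alpha}c_j\xi_j$ vanishes to order greater than $m_i\alpha$ along every $C_i$. This section then lies in $M_{\alpha'}$ for some $\alpha'>\alpha$, and the choice of basis forces $c_j=0$.
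\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $\saw x=x-\lfloor x\rfloor-\frac12$. Its Fourier series $-\sum_{j\geq1}\sin(2\pi jx)/(\pi j)$ gives Franel's classical integral
$$\int_0^1\saw{a\alpha}\saw{b\alpha}\,d\alpha=\frac{\gcd(a,b)^2}{12ab}.$$
For all but finitely many $\alpha$ we have $Z_\alpha=\alpha Y_0+\frac12R-\sum\saw{m_i\alpha}C_i$. Since $\saw{m_i\alpha}$ has mean zero, $Y_0\cdot C_i=0$ and $\sum C_i^2=R^2-2n$, we get
$$\int_0^1(Y_0-Z_\alpha)\,d\alpha=\frac V2,\qquad\int_0^1Z_\alpha^2\,d\alpha=\frac{R^2}4+\frac{R^2-2n+2S}{12}.$$
Riemann--Roch and adjunction give $\chi(F|_Z)=c_1(F)\cdot Z-\frac r2Z\cdot(Z+K)$ for an effective divisor $Z$ supported on $Y_0$. Therefore
$$J=\frac12c_1(F)\cdot V+\frac r{12}\big(2R^2-3K\cdot V-n+S\big).$$
By Lemmas \ref{torsion} and \ref{L2}, $\slope(F,W)=rS/12-J$, and $S$ cancels. Applying \eqref{anomaly} and $V^2=R^2$, we obtain
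$$\slope(F,K)=\frac r{12}\big(K\cdot V-R^2+n\big).$$
Finally, adjunction gives $\chi(Y_t)=-K\cdot Y_0$ and
$$\chi(Y_0)=\sum\chi(C_i)-n=-K\cdot R-R^2+n.$$
So $K\cdot V-R^2+n=\chi(Y_0)-\chi(Y_t)$.
\end{proof}

\begin{Cor}\label{singular}
In the situation of Theorem \ref{main}, $\log|\sigma|_Q=r\Delta_fL/12+o(L)$.
\end{Cor}
\begin{proof}
Take $F=\pi^*E$, and recall that $\pi^*\omega=K-\Gamma$. Pullbacks have degree zero on exceptional curves, so $c_1(F)\cdot\Gamma=0$ and $K\cdot\Gamma=\Gamma^2$. Proposition \ref{key} and \eqref{anomaly}, applied to the divisor $\Gamma$, give
$$\slope(F,\pi^*\omega)=\frac r{12}\big(\chi(Y_0)-\chi(Y_t)+\Gamma^2\big).$$
By normality $\pi_*F=E$, while $R^1\pi_*F=E\otimes R^1\pi_*\calo_Y$ has length $rp_g$. The Leray spectral sequence then gives $\lambda(F)=\lambda(E)\otimes\calo(-rp_g[0])$. Thus $t^{rp_g}\sigma$ is a frame of $\lambda(F)$, and $\log|\sigma|_Q/L$ tends to $\slope(F,\pi^*\omega)+rp_g$. This is $r\Delta_f/12$ by \eqref{Delta}.
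\end{proof}

\section{The continuous part and monodromy}
We return to the metrics given on $E$ and $\omega$.

\begin{proof}[Proof of Theorem \ref{main}]
The integrand in (Q1) is a smooth real $(2,2)$-form $\Omega$ on $Y$. The equation $dd^cv\wedge\kappa=\Omega$ is Poisson's equation for the K\"ahler metric $\kappa$. Solve it with zero boundary values on the compact manifold with boundary $\{|g|\le\epsilon\}$, and shrink $D$ to $|t|<\epsilon$. Then $\eta=v\kappa$ is a smooth form with $dd^c\eta=\Omega$.

Over $D^*$, fiber integration commutes with $dd^c$. So (Q1) shows that
$$H(t)=\log|\sigma|_Q-\frac{r\Delta_f}{12}L+\frac12\int_{Y_t}\eta$$
is harmonic on $D^*$. The integral extends continuously to $0$ by Lemma \ref{fiber}, so $H=o(L)$ by Corollary \ref{singular}. A harmonic function on $D^*$ which is $o(\log|t|)$ has a removable singularity. Hence
\begin{equation}\label{phi}
\varphi=H-\frac12\int_{Y_t}\eta
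\end{equation}
is continuous on $D$.
\end{proof}

For the expansion we quote, as \cite{Er} does, Barlet's theorem on fiber integrals. The identification of the exponents uses Malgrange's relation between the Bernstein--Sato polynomial and the monodromy.

\begin{T}[\cite{Ba}, \cite{Ma}]\label{barlet}
Let $f$ be a holomorphic function on a small ball around $0\in\mathbb C^2$, with $f(0)=0$ and with $0$ as its only critical point. Let $\eta$ be a smooth $(1,1)$-form with compact support in the ball. Then $\int_{f=t}\eta$ has an asymptotic expansion of the form given in Theorem \ref{expansion}.
\end{T}

\begin{proof}[Proof of Theorem \ref{expansion}]
Here $\mu_X=0$, the surface $X$ is K\"ahler and $\Omega$ is smooth on $X$. So we can solve Poisson's equation on $X$ itself, and \eqref{phi} holds with $\eta$ a smooth form on $X$. Split $\eta$ by a partition of unity. The function $H$ is smooth, and so is the fiber integral of the part of $\eta$ supported away from the critical points. Theorem \ref{barlet} applies to the other parts.
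\end{proof}

The exponent $\nu=0$ already occurs at a node $xy=t$. Start with a metric on $\omega$ which is flat near the node, take $E$ trivial, and apply (Q3) with $\phi=|x|^2+|y|^2$ near the node. The terms $|y|^2dd^c|x|^2+|x|^2dd^c|y|^2$ of $\phi\,dd^c\phi$ change $\log|\sigma|_Q$ by a nonzero multiple of $t\bar t\log|t|$, up to a smooth function.

\section{The example of the cuspidal cubic}
The sign in Theorem \ref{main} can be checked independently of Section 3. Let $X\subset\mathbb P^2\times D$ be given by $y^2=x^3+t$. It is smooth, and $\Delta_f=\chi(X_0)-\chi(X_t)=2$. The form $dx/y$ trivializes $\omega$, and we give it norm $1$. Let $E=\calo_X$ with the trivial metric. By Serre duality, $\sigma=1\otimes dx/y$ is a frame of $\lambda(E)$.

The map $(x,y)\mapsto(t^{1/3}x,t^{1/2}y)$ identifies the fixed curve $y^2=x^3+1$ with $X_t$, and pulls $dx/y$ back to $t^{-1/6}dx/y$. The two flat metrics on the fixed curve differ by a constant factor, so by (Q3) they have the same Quillen metric. Thus
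$$\log|\sigma|_Q=\frac2{12}\log\frac1{|t|}+\text{constant},$$
as the theorem predicts.

\end{document}
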